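\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\bs}{\backslash}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Priestley duality, topological algebra, and first-order definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gehrke proved that the duals of Boolean-topological algebras are the Boolean residuation algebras that preserve joins at primes, and asked whether this property is first-order. We extend her theorem to Priestley topological algebras of any type: their duals are exactly the residuation algebras that satisfy one first-order axiom per operation and in which every element has finitely many residuals. We then answer her question in the negative and determine the exceptions. The dual of a Boolean-topological algebra preserves joins at primes as a consequence of its first-order theory if and only if all basic operations are piecewise unary. The duals of the Priestley topological algebras in a variety form an elementary class if and only if all basic operations of these algebras are essentially unary. For a finite type, the theory of this class is otherwise at least as hard as true arithmetic, and this bound is attained. Finally, the set of first-order consequences of Gehrke's property is $\Pi^1_1$-complete. For a binary operation, its universal consequences are finitely axiomatizable, whereas its $\forall\exists$ consequences are not recursively enumerable.
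\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The dualities of Stone \cite{Stone36} and Priestley \cite{Priestley70} represent Boolean algebras and distributive lattices by compact spaces. Their extensions, due to J\'onsson and Tarski \cite{JT51} and Goldblatt \cite{Goldblatt89}, represent additional operations by relations on these spaces. When the relations are functions, the dual space is itself an algebra. The leading example comes from automata theory: the regular languages over a finite alphabet, with the two residuals of concatenation, are dual to the free profinite monoid \cite{GGP08}.

The general theorem behind this example is due to Gehrke \cite[Section~3.2]{Gehrke16}. It states that the topological algebras on Boolean spaces are the duals of those Boolean residuation algebras in which residuation is \emph{join preserving at primes}, meaning that products of prime filters are prime. Her paper leaves two matters open. First, for distributive lattices this property is too weak to make the dual operations continuous. The duals of Priestley topological algebras are therefore described only indirectly, by the existence of an embedding into a suitable Boolean residuation algebra \cite[Section~3.4]{Gehrke16}. Second, the property quantifies over prime filters, and directly after the theorem Gehrke asks whether it is equivalent to a first-order property.

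Fussner and Palmigiano \cite{FP19} showed that no universal sentence expresses the property, and recorded the general question as open. Lenke, Urbat, and Milius \cite{LUM25} obtained a categorical duality for profinite ordered monoids by turning locally finite residuation algebras into comonoids, thereby connecting them with the bialgebras of Rhodes and Steinberg \cite{RS09}. Almeida and Kl\'ima \cite{AK24,AK25} studied Boolean algebras and lattices of subsets of a given algebra, and characterized those whose dual spaces inherit its operations. Their criterion, that preimages under the operations be finite unions of boxes, refers to the ambient algebra.

We settle both matters. A residuation algebra of any type is dual to a Priestley topological algebra if and only if it satisfies one explicit first-order axiom per operation and each of its elements has finitely many residuals (Theorem~\ref{thm:char}). This description is intrinsic, and for Boolean algebras it gives back Gehrke's theorem. Most of the paper is devoted to showing that the finiteness condition cannot be traded for first-order axioms, and to measuring by how much such axioms fall short.

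First-order conditions that are \emph{sufficient} for preserving joins at primes exist only in degenerate cases. The dual of a Boolean-topological algebra satisfies such a set of conditions exactly when each basic operation depends on at most one variable on each box of some finite clopen partition (Theorem~\ref{thm:piecewise}). In particular, Gehrke's question has a negative answer, and every infinite profinite group and every infinite finitely generated profinite monoid yields a counterexample. We also determine the varieties whose Priestley topological members have an elementary class of duals (Theorem~\ref{thm:varieties}).

The \emph{necessary} first-order conditions, on the other hand, cannot be listed. For every product-closed class that is not essentially unary, the theory of the duals is at least as hard as true arithmetic (Theorem~\ref{thm:arith}). For the class of all algebras, and already for profinite abelian groups, it is $\Pi^1_1$-complete (Theorem~\ref{thm:pi11}). Recursive enumerability is lost at the first quantifier alternation (Theorem~\ref{thm:prefix}). Along the way we answer the question of \cite{FP19} on the variety generated by the residuation algebras with functional duals.

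Section~\ref{sec:prelim} sets up residuation algebras of arbitrary type and their dual spaces. Section~\ref{sec:char} contains the characterization, together with a counterpart for sober spaces. Sufficient first-order conditions are treated in Section~\ref{sec:suff} and necessary ones in Section~\ref{sec:nec}.

\section{Preliminaries on residuation algebras}\label{sec:prelim}

Lattices are bounded and distributive with $0\neq1$, and spaces are non-empty. Operation symbols have positive arity; a constant may be regarded as a unary operation satisfying $f(x)=f(y)$. By an \emph{ultrapower} we always mean one over a non-principal ultrafilter on $\N$.

\subsection{Priestley spaces and boxes}

We identify a lattice $D$ with the lattice of clopen down-sets of its Priestley space $X$. For $\bar a\in D^n$, the set $[\bar a]=a_1\times\dots\times a_n$ is called a \emph{box}. We use the following standard facts.

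Every subset of a finite antichain in $X$ is the trace of an element of $D$. The open down-sets of $X^n$ are the unions of boxes, and the clopen down-sets are the finite unions of boxes. The open up-sets are the unions of sets $\prod_i(X\setminus p_i)$ with $\bar p\in D^n$. The bounded lattice homomorphisms from $D$ to the clopen down-sets of $X^n$ are the maps $g^{-1}$ with $g:X^n\to X$ continuous and order preserving.

Let $W$ be given as a finite union of boxes. For $x\in X$, let $N_j(x)\in D$ be the meet of those $j$th sides of these boxes that contain $x$. Then
\begin{equation}\label{eq:nbhd}
\text{a tuple $\bar x\in W$ stays in $W$ if $x_j$ is replaced by any point of $N_j(x_j)$.}
\end{equation}
In particular, a product $P_1\times\dots\times P_n\subseteq W$ of finite sets lies in a box contained in $W$, namely the box with sides $\bigvee_{x\in P_j}N_j(x)$. An \emph{$i$-section} of $W$ is a set $\{x_i\mid\bar x\in W\}$ obtained by fixing all $x_j$ with $j\neq i$. The set $W$ has finitely many $i$-sections, and they belong to $D$.

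\subsection{Residuation algebras and their duals}

We write $\bar a_{-i}$ for the tuple $\bar a$ with its $i$th entry deleted.

\begin{definition}[\cite{Gehrke16,FP19}]
A \emph{residuation algebra of type $\tau$} is a lattice $D$ equipped, for each $n$-ary $f\in\tau$, with operations $f_1,\dots,f_n:D^{n-1}\times D\to D$. These preserve finite meets, including the empty meet, in the last argument, and the truth of
\[
a_i\leq f_i(\bar a_{-i};c)
\]
does not depend on $i$. We denote this condition by $\bar a\lhd c$.
\end{definition}

The symbol $f$ is suppressed in $\lhd$ and in the notation below. For binary $f$ one writes $a\bs c=f_2(a;c)$ and $c/b=f_1(b;c)$. When all other arguments are fixed, the $a_i$ with $\bar a\lhd c$ form a principal ideal, and the $c$ with $\bar a\lhd c$ form a filter. Put
\[
\Delta(c)=\bigcup\{[\bar a]\mid \bar a\lhd c\}\subseteq X^n .
\]
The dual relation $R\subseteq X^n\times X$ holds of $(\bar x,z)$ when $z\in c$ for all $c$ with $\bar x\in\Delta(c)$. The residuals can be recovered from $R$, see \cite[Section~2.4]{Gehrke16}. In the binary case
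\begin{equation}\label{eq:recover}
a\bs c=\{y\mid \text{for all $x\in a$ and all $z$, if $R(x,y,z)$ then $z\in c$}\},
\end{equation}
and symmetrically for $c/b$.

The dual $X^*$ of a Priestley topological algebra $X$, that is, of a Priestley space with continuous order preserving operations, is its lattice of clopen down-sets, with $\bar a\lhd c$ if and only if $[\bar a]\subseteq f^{-1}(c)$ \cite[Section~3.1]{Gehrke16}. In this case $\Delta=f^{-1}$. The Boolean-topological algebras are those with trivial order. For a class $\K$, we let $\K^*$ be the class of isomorphic copies of duals of its members.

\begin{lemma}\label{lem:delta}
In every residuation algebra, $\Delta$ preserves finite meets, and $[\bar a]\subseteq\Delta(c)$ if and only if $\bar a\lhd c$.
\end{lemma}

\begin{proof}
We always have $\bar a\lhd1$, and $\bar a\lhd c$ and $\bar b\lhd d$ imply $\bar a\wedge\bar b\lhd c\wedge d$. This gives the first claim.

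For the non-trivial half of the second, let $[\bar a]\subseteq\Delta(c)$. We may assume that no $a_i$ is $0$. We show by induction on $j$ that, for any points $x_l\in a_l$ with $l>j$, there are $b_l\in D$ containing $x_l$ such that $(a_1,\dots,a_j,b_{j+1},\dots,b_n)\lhd c$. For $j=0$ this is the hypothesis. For the step from $j$ to $j+1$, fix $x_{j+2},\dots,x_n$ and apply the induction hypothesis to every $x_{j+1}\in a_{j+1}$. Finitely many of the resulting sets $b_{j+1}$ cover $a_{j+1}$. Taking their join, and the meet of the corresponding $b_l$ for each $l>j+1$, completes the step. The case $j=n$ is the claim.
\end{proof}

\subsection{Preserving joins at primes}

In \cite[Section~3.2]{Gehrke16}, the product of the prime filters $x_1,\dots,x_n$ is the filter $\{c\mid\bar x\in\Delta(c)\}$. The algebra $D$ \emph{preserves joins at primes} if all these filters are prime, that is, if $\Delta$ preserves finite joins for every $f$.

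Preservation of the empty join amounts to the universal sentence
\[
\bar a\lhd0\ \Longrightarrow\ a_i=0\text{ for some }i .
\]
When it holds for every $f$ we say, as in \cite{FP19}, that $D$ has \emph{no zero divisors}. Equivalently, every $\bar x$ is $R$-related to some point. If each $\Delta$ preserves binary joins, we call $D$ \emph{partially functional}. This is the notion called functional in \cite{FP19}, and Gehrke's question may also be read as being about it. Our counterexamples have no zero divisors, so they apply to both readings.

Let $C_k(\bar a,b,c)$ state that $[\bar a]$ is covered by $k$ boxes $[\bar e^{\,1}],\dots,[\bar e^{\,k}]$, not necessarily distinct, each satisfying $\bar e^{\,l}\lhd b$ or $\bar e^{\,l}\lhd c$. This is a first-order formula. Indeed, the boxes cover $[\bar a]$ if and only if for every map $s:\{1,\dots,k\}\to\{1,\dots,n\}$ there is an $i$ with $a_i\leq\bigvee_{s(l)=i}e^l_i$.

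\begin{lemma}\label{lem:cover}
A residuation algebra $D$ preserves joins at primes if and only if it has no zero divisors and, whenever $\bar a\lhd b\vee c$, some $C_k(\bar a,b,c)$ holds. In that case every elementary substructure of $D$ preserves joins at primes. If for some $f$ no single $k$ serves for all $\bar a,b,c$, then no ultrapower of $D$ preserves joins at primes.
\end{lemma}

\begin{proof}
Since boxes are compact, $[\bar a]\subseteq\Delta(b)\cup\Delta(c)$ if and only if some $C_k(\bar a,b,c)$ holds. This proves the first statement, and the second follows. For the third, choose for each $k$ a tuple with $\bar a\lhd b\vee c$ that fails $C_k$. By \L o\'s's theorem, this sequence gives a tuple in the ultrapower with $\bar a\lhd b\vee c$ that fails every $C_k$.
\end{proof}

\section{The duals of Priestley topological algebras}\label{sec:char}

In this section we split the property of being dual to a topological algebra into a first-order part and a finiteness condition.

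\subsection{Elements with finitely many residuals}

\begin{definition}
Let $D$ be a residuation algebra and $f$ an $n$-ary symbol. For $c\in D$ and $\bar p\in D^n$ put
\begin{align*}
\Res_i(c)&=\{f_i(\bar a;c)\mid\bar a\in D^{n-1}\},\\
I(\bar p)&=\{c\in D\mid\text{whenever $\bar a\lhd c$, we have $a_i\leq p_i$ for some $i$}\}.
\end{align*}
We consider two conditions, each imposed for all $f$.
\begin{itemize}
\item[(J)] Every $I(\bar p)$ contains $0$ and is closed under binary joins.
\item[(F)] Every $\Res_i(c)$ is finite.
\end{itemize}
\end{definition}

For each $f$, condition (J) is a single first-order sentence. Condition (F) concerns one application of the residuals only, in contrast with the local finiteness that characterizes profiniteness in \cite{Gehrke16,LUM25}. The first step of the next proof is the passage to maximal factorizations familiar from regular languages \cite{Conway71}.

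\begin{lemma}\label{lem:finite}
The sets $\Res_1(c),\dots,\Res_n(c)$ are all finite if and only if $\Delta(c)$ is clopen. In that case $f_i(\bar a;c)$ is the intersection of the $i$-sections of $\Delta(c)$ over the points of $[\bar a]$, and every $i$-section belongs to $\Res_i(c)$.
\end{lemma}

\begin{proof}
Let $\bar a\lhd c$. For $i=1,\dots,n$ in turn, replace the $i$th entry of the current tuple $\bar a$ by $f_i(\bar a_{-i};c)$. Each step enlarges the tuple and preserves the relation $\lhd$ to $c$. Hence $\Delta(c)$ is a union of boxes whose $i$th side lies in $\Res_i(c)$ for every $i$. If these sets are finite, then $\Delta(c)$ is clopen.

Conversely, let $\Delta(c)$ be clopen, and thus a finite union of boxes. By Lemma~\ref{lem:delta}, $f_i(\bar a;c)$ is the largest element of $D$ contained in all $i$-sections over points of $[\bar a]$. There are finitely many $i$-sections and they lie in $D$. So $f_i(\bar a;c)$ is the stated intersection, and $\Res_i(c)$ is finite. Finally, given $(x_j)_{j\neq i}$, take $a_j=N_j(x_j)$. By \eqref{eq:nbhd}, the section over $(x_j)_{j\ne i}$ is the least of the sections over $[\bar a]$, so it equals $f_i(\bar a;c)$.
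\end{proof}

\begin{theorem}\label{thm:char}
Let $\tau$ be any type. A residuation algebra of type $\tau$ is isomorphic to the dual of a Priestley topological algebra if and only if it satisfies {\rm(J)} and {\rm(F)}.
\end{theorem}

\begin{proof}
A box $[\bar a]$ misses $\prod_i(X\setminus p_i)$ if and only if $a_i\leq p_i$ for some $i$. Therefore
\begin{equation}\label{eq:I}
c\in I(\bar p)\iff\Delta(c)\cap\textstyle\prod_i(X\setminus p_i)=\emptyset .
\end{equation}
In the dual of a Priestley topological algebra we have $\Delta=f^{-1}$, so (J) follows from \eqref{eq:I} and (F) from Lemma~\ref{lem:finite}.

Now assume (J) and (F). By Lemmas~\ref{lem:delta} and~\ref{lem:finite}, $\Delta$ preserves finite meets and its values are clopen down-sets. From $0\in I(0,\dots,0)$ we get $\Delta(0)=\emptyset$. Let $\bar x\notin\Delta(b)\cup\Delta(c)$. As this union is a closed down-set, it misses some set $\prod_i(X\setminus p_i)$ containing $\bar x$. Then $b,c\in I(\bar p)$, so $b\vee c\in I(\bar p)$, and thus $\bar x\notin\Delta(b\vee c)$.

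It follows that $\Delta$ is a bounded lattice homomorphism. Hence $\Delta=g^{-1}$ for a continuous order preserving $g:X^n\to X$. By Lemma~\ref{lem:delta}, $\bar a\lhd c$ if and only if $[\bar a]\subseteq g^{-1}(c)$. Interpreting each $f$ by the corresponding $g$, we obtain $D=X^*$.
\end{proof}

Gehrke's theorem is the equivalence of (1) and (2) in the following special case.

\begin{corollary}\label{cor:boolean}
For a Boolean residuation algebra $B$ the following are equivalent:
\begin{enumerate}
\item $B$ is the dual of a Boolean-topological algebra;
\item $B$ preserves joins at primes;
\item $B$ satisfies {\rm(J)} and {\rm(F)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (2)$\Rightarrow$(3) remains to be shown. Condition (J) follows from \eqref{eq:I}. The open sets $\Delta(c)$ and $\Delta(\neg c)$ are complementary, hence clopen, and (F) follows.
\end{proof}

Two examples from \cite[Section~3]{Gehrke16} show that neither condition can be dropped. The four-element Boolean subalgebra of $(\Z/3\Z)^*$ containing $\{0\}$ satisfies (F) but does not preserve joins at primes, so it fails (J). The lattice consisting of $\Z$ and its finite subsets, with the residuals of addition, preserves joins at primes and so satisfies (J), but every singleton is a residual of $\{0\}$.

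\subsection{Sober spaces}

Condition (F) is needed because $D$ consists of compact sets only. If all open sets are admitted, the same argument applies to any sober space, and in particular to any Hausdorff space, without a finiteness condition. The underlying idea is Shmuely's description of tensor products by Galois connections \cite{Shmuely74}.

\begin{proposition}\label{prop:sober}
Let $X$ be a sober space. The topological algebra structures of type $\tau$ on $X$ correspond bijectively to the residuation algebra structures on its lattice of open sets that satisfy, for each $f$, the two first-order conditions:
\begin{enumerate}
\item every $I(\bar p)$ has a greatest element;
\item if for every $\bar p$ with $c\in I(\bar p)$ there is an $i$ with $a_i\leq p_i$, then $\bar a\lhd c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here we form boxes of open sets, and the sets $\Delta(c)$, in the $n$th power of the given space $X$. Then $\Delta$ preserves finite meets and \eqref{eq:I} holds. An open set omits $\bar x$ if and only if it misses the product of the closures of the points $x_i$. So (1) says that $\Delta$ preserves all unions, and (2) says that $[\bar a]\subseteq\Delta(c)$ implies $\bar a\lhd c$.

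By sobriety, both hold if and only if there is a continuous $g:X^n\to X$, necessarily unique, such that $\bar a\lhd c$ is equivalent to $[\bar a]\subseteq g^{-1}(c)$. Every continuous $g$ arises in this way: let $f_i(\bar a_{-i};c)$ be the largest open $a_i$ with $[\bar a]\subseteq g^{-1}(c)$.
\end{proof}

\section{First-order conditions implying functionality}\label{sec:suff}

We now determine when first-order axioms can force joins to be preserved at primes. We treat individual Boolean-topological algebras first, and then classes of Priestley topological algebras closed under products.

\subsection{Piecewise unary operations}

\begin{definition}
An operation $f:X^n\to X$ on a Boolean space is \emph{piecewise unary} if $X$ has a finite clopen partition such that, on each product of $n$ blocks, $f$ depends on at most one variable. The variable may differ from one product to another.
\end{definition}

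Such maps appear in Farah's theorem on continuous maps from products of compact spaces into $\beta\N$-spaces \cite{Farah02}. Applied to the Stone space of an ultrapower, that theorem offers another route to the implication (2)$\Rightarrow$(4) of Theorem~\ref{thm:piecewise}. We give a direct proof by linear algebra, whose second step is the maximal rank argument of Flanders \cite{Flanders62}.

\begin{proposition}\label{prop:rank}
Let $Y,Y',Z$ be Boolean spaces and let $g:Y\times Y'\to Z$ be continuous. Suppose there is a $k$ such that, for each clopen $c\subseteq Z$, there are at most $k$ distinct sets $\{y\mid g(y,y')\in c\}$ with $y'\in Y'$. Then $Y$ and $Y'$ have finite clopen partitions such that $g$ depends on at most one variable on each product of two blocks.
\end{proposition}

\begin{proof}
For a locally constant $\varphi:Z\to\Q$, let $M_\varphi$ be the $Y\times Y'$ matrix with entries $\varphi(g(y,y'))$. We view it also as a bilinear form on the rational vector spaces with bases $Y$ and $Y'$. By compactness, equality of rows and equality of columns define finite clopen partitions of $Y$ and $Y'$. So $M_\varphi$ has finite rank. By hypothesis the rank is at most $k$ when $\varphi$ is a characteristic function.

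\emph{Step 1: the ranks are bounded.} Let $M_\varphi$ have rank $r$. Write $\varphi=\sum_jt_j1_{c_j}$ for a finite clopen partition $(c_j)$ of $Z$. A non-zero $r\times r$ minor, regarded as a function of the $t_j$, is a non-zero polynomial of degree at most $r$ in each variable. It is therefore non-zero at some point with all $t_j\in\{0,\dots,r\}$. By binary expansion of these $t_j$, the corresponding function on $Z$ is a linear combination of $\lceil\log_2(r+1)\rceil$ characteristic functions of clopen sets. Hence $r\leq k\lceil\log_2(r+1)\rceil$, which bounds $r$.

\emph{Step 2: a rectangle identity.} Fix $\varphi$ of maximal rank $r$, and partition $Y$ and $Y'$ by equality of rows and of columns of $M_\varphi$. Let $A$ and $A'$ be blocks, and let $y_0,y_1\in A$ and $y_0',y_1'\in A'$. We claim that, for every locally constant $\psi$,
\begin{equation}\label{eq:rect}
M_\psi(y_0,y_0')-M_\psi(y_1,y_0')=M_\psi(y_0,y_1')-M_\psi(y_1,y_1').
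\end{equation}
The vectors $u=y_0-y_1$ and $v=y_0'-y_1'$ lie in the left and the right kernel of $M_\varphi$, respectively. Choose $r$ rows and $r$ columns forming an invertible submatrix $N$ of $M_\varphi$. Evaluate the form $M_\varphi+\varepsilon M_\psi$ on these $r$ basis vectors and $u$ on the left, and on these $r$ basis vectors and $v$ on the right. By maximality of $r$, the determinant of the resulting matrix vanishes for all $\varepsilon\in\Q$. The entries of its last row and last column are multiples of $\varepsilon$, so the coefficient of $\varepsilon$ in the determinant is $M_\psi(u,v)\det N$. Thus $M_\psi(u,v)=0$, which is \eqref{eq:rect}.

\emph{Step 3: conclusion.} Suppose that $g$ depends on its first variable on $A\times A'$, say $g(y_0,y_0')\neq g(y_1,y_0')$. Let $c$ be any clopen set containing the first of these values and not the second. For $\psi=1_c$ the left side of \eqref{eq:rect} is $1$, so $g(y_0,y_1')\in c$ for all $y_1'\in A'$. The intersection of all such $c$ is a single point, so $g(y_0,-)$ is constant on $A'$. Now \eqref{eq:rect}, with arbitrary $\psi$ and $y_1\in A$, shows that each $g(y_1,-)$ is constant on $A'$.
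\end{proof}

Let $U_m(f)$ be the following first-order sentence about Boolean residuation algebras: there are pairwise disjoint $e_1,\dots,e_m$ with join $1$ such that, for each $\bar a\in\{e_1,\dots,e_m\}^n$, there is an $i$ with
\[
\forall c\qquad a_i\leq f_i(\bar a_{-i};c)\vee f_i(\bar a_{-i};\neg c).
\]
Some $e_j$ may be $0$, so $U_m(f)$ implies $U_{m+1}(f)$.

\begin{theorem}\label{thm:piecewise}
For a Boolean-topological algebra $X$ of any type, the following are equivalent:
\begin{enumerate}
\item every algebra elementarily equivalent to $X^*$ preserves joins at primes;
\item some ultrapower of $X^*$ preserves joins at primes;
\item for each $f$, the sizes of the sets $\Res_i(c)$ in $X^*$ are bounded;
\item every basic operation of $X$ is piecewise unary;
\item for each $f$, the algebra $X^*$ satisfies $U_m(f)$ for some $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is \L o\'s's theorem.

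(2)$\Rightarrow$(3): Otherwise there are $f$, $i$, and elements $c_k$ with $|\Res_i(c_k)|\geq k$. In any ultrapower the class of $(c_k)$ has infinitely many residuals. The ultrapower is Boolean, so by Corollary~\ref{cor:boolean} it does not preserve joins at primes.

(3)$\Rightarrow$(4): Let $f$ have arity $n\geq2$. For each $i$, view $f$ as a map $X\times X^{n-1}\to X$ whose first argument is $x_i$. Sections are residuals by Lemma~\ref{lem:finite}, so Proposition~\ref{prop:rank} yields partitions of $X$ and $X^{n-1}$. Choose a finite clopen partition of $X$ that refines the $n$ partitions of $X$ so obtained, and whose $(n-1)$st power refines the $n$ partitions of $X^{n-1}$. On a product of $n$ blocks, for each $i$, either $f$ is a function of $x_i$ alone or $f$ is independent of $x_i$. If the first alternative occurs for no $i$, then $f$ is constant on this product.

(4)$\Rightarrow$(5): Let the $e_j$ be the blocks. Suppose that $f$ is a function of $x_i$ alone on $[\bar a]$, and let $x\in a_i$. Then $f$ takes a single value on the tuples of $[\bar a]$ with $i$th entry $x$. This value lies in $c$ or in $\neg c$, so $x$ lies in $f_i(\bar a_{-i};c)$ or in $f_i(\bar a_{-i};\neg c)$.

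(5)$\Rightarrow$(1): An elementarily equivalent algebra is Boolean, has no zero divisors, and satisfies the same sentences $U_m(f)$. These give $[\bar a]\subseteq\Delta(c)\cup\Delta(\neg c)$ for each product $[\bar a]$ of blocks. Also $\Delta(c)\cap\Delta(\neg c)=\Delta(0)=\emptyset$. So $\Delta$ preserves complements as well as finite meets, and hence finite joins.
\end{proof}

\begin{example}\label{ex:groups}
In a group, multiplication depends on both variables on $e\times e$ as soon as $e$ has two points. So (4) fails for every infinite profinite group.

Next let $X$ be an infinite profinite monoid topologically generated by a finite set $A$. A clopen set $c$ is determined by its preimage $L$ in the free monoid on $A$, and the left quotients of $L$ by words are preimages of members of $\Res_2(c)$. Only finitely many languages over $A$ are accepted by deterministic automata with at most $k$ states. So (3) fails. This applies, for instance, to the algebra of all regular languages and to the algebra of star-free languages over a non-empty finite alphabet.
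\end{example}

\begin{corollary}\label{cor:answer}
The class of binary residuation algebras that preserve joins at primes is not closed under ultrapowers. Nor is the class of partially functional ones, and the same holds for the Boolean members of either class. Hence none of these classes is axiomatized by a set of first-order sentences, or is the class of reducts of the models of a first-order theory in a larger language.
\end{corollary}

In the Boolean setting the sentences $U_m(f)$ thus account for all first-order sufficient conditions.

\begin{corollary}
Let $T$ be a first-order theory, in any language containing that of residuation algebras, whose models are Boolean residuation algebras preserving joins at primes. Then for each $f$ there is an $m$ such that $T$ implies $U_m(f)$.
\end{corollary}

\begin{proof}
Ultrapowers of models are models. So, by Corollary~\ref{cor:boolean} and Theorem~\ref{thm:piecewise}, each model satisfies some $U_m(f)$. The compactness theorem gives a single $m$.
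\end{proof}

\begin{remark}
The triviality of the order is needed in Theorem~\ref{thm:piecewise}. The operation $\max$ on the ordered space $\omega+1$ is not piecewise unary. However, the dual lattice is a chain, and every residuation algebra on a chain without zero divisors preserves joins at primes.
\end{remark}

\subsection{Classes closed under products}

Once products are available, the order makes no difference. Call a class $\K$ of algebras \emph{essentially unary} if for each $f$ there is an $i$ such that $f$ is a function of $x_i$ alone in every member of $\K$.

Suppose that $\K$ is closed under binary products and is not essentially unary. Then some $f$ depends on one variable in one member and on another variable in a possibly different member. It depends on both in their product. We shall always number the variables so that these are the first two.

\begin{lemma}\label{lem:grid}
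Let $X$ be a Priestley topological algebra in which $f$ depends on each of its first two variables, and let $m\geq1$. In $X^\omega$ there are points $x_1,\dots,x_m,y_1,\dots,y_m$ and an $(n-2)$-tuple $\bar z$ such that the points $f(x_k,y_l,\bar z)$ form an antichain with $m^2$ elements.
\end{lemma}

\begin{proof}
Choose $\bar r,\bar r'\in X^n$ differing only in the first entry with $f(\bar r)\neq f(\bar r')$. Choose $\bar s,\bar s'$ likewise for the second entry. An $n$-tuple in $X^\omega$ is a sequence of $n$-tuples in $X$. Start from the sequence with $\bar s$ in positions $m+1,\dots,2m$ and $\bar r$ elsewhere. Then put $\bar r'$ in position $k$ and $\bar s'$ in position $m+l$.

The first entry of the resulting tuple depends only on $k$, the second only on $l$, and the others on neither. So the tuple has the form $(x_k,y_l,\bar z)$. If $k\neq k'$, then in positions $k,k'$ the points $f(x_k,y_l,\bar z)$ and $f(x_{k'},y_{l'},\bar z)$ read $(f(\bar r'),f(\bar r))$ and $(f(\bar r),f(\bar r'))$. By antisymmetry they are incomparable. The case $l\neq l'$ is the same.
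\end{proof}

\begin{theorem}\label{thm:varieties}
Let $\K$ be a class of Priestley topological algebras of any type, closed under finite and countable products.
\begin{enumerate}
\item If $\K$ is not essentially unary, then $\K^*$ has a member none of whose ultrapowers preserves joins at primes.
\item If $\K$ consists of all Priestley topological algebras in a variety, or of all Boolean-topological algebras in a variety, then $\K^*$ is an elementary class if and only if $\K$ is essentially unary.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $X\in\K$ as in Lemma~\ref{lem:grid} and work in $(X^\omega)^*$. Given $m$, choose $b$ containing $f(x_k,y_l,\bar z)$ exactly when $k=l$, and $c$ containing it exactly when $k\neq l$. By \eqref{eq:nbhd}, there is $\bar a\lhd b\vee c$ such that $[\bar a]$ contains all the tuples $(x_k,y_l,\bar z)$.

A box inside $f^{-1}(c)$ contains no diagonal tuple $(x_k,y_k,\bar z)$. A box inside $f^{-1}(b)$ contains at most one, since with two of them it would contain some $(x_k,y_l,\bar z)$ with $k\neq l$. So $C_j(\bar a,b,c)$ fails for all $j<m$, and Lemma~\ref{lem:cover} applies.

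(2) One direction follows from (1). For the other, let $i$ be the variable assigned to $f$ and put $h_f(c)=f_i(1,\dots,1;c)$. Add to the axioms of residuation algebras that each $h_f$ is a bounded lattice endomorphism and that
\[
\bar a\lhd c\iff a_i\leq h_f(c)\text{ or some $a_j$ is $0$}.
\]
The models are exactly the duals of the Priestley topological algebras in which $f(\bar x)=g_f(x_i)$ for some $g_f$, namely the map dual to $h_f$.

In these algebras each term evaluates as a fixed composite of maps $g_f$ applied to one variable. An identity therefore takes the form $g(x)=g'(x)$ or $g(x)=g'(y)$. Let $h,h'$ be the composites of the $h_f$ dual to $g,g'$. The first identity holds if and only if $h=h'$. The second holds if and only if, in addition, $h$ takes only the values $0$ and $1$. These conditions are first-order, and so is being Boolean.
\end{proof}

\section{First-order consequences of functionality}\label{sec:nec}

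Although the duals of topological algebras do not form an elementary class, one might hope to axiomatize the first-order sentences that they satisfy. In this section we show that this cannot be done recursively. The type $\tau$ is now finite, and reductions are many-one reductions. For the recursion theory see \cite{Rogers67}.

\subsection{Arithmetic in dual algebras}

Fix $f$ of arity at least $2$ and write $\Res=\Res_2$. Membership in $\Res(c)$ is first-order definable from $c$, so (F) provides a definable family of finite sets. We use a further parameter $\pi=(d,s,t,w_1,w_2,w_3)$ to code relations between them. Let $\theta(a_1,a_2,a_3;\pi)$ be the formula
\[
\exists u\in\Res(d)\ \bigl[u\leq s,\ u\nleq t,\text{ and }(u\wedge w_j)\vee t=(u\wedge a_j)\vee t\text{ for }j=1,2,3\bigr].
\]
A subset of $\Res(c_1)\times\Res(c_2)\times\Res(c_3)$ is \emph{coded} if, for some $\pi$, it consists of the triples in this product that satisfy $\theta(-;\pi)$. Unary and binary relations are coded by repeating the last coordinate. Let $\sigma$ be the first-order sentence stating that:
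\begin{itemize}
\item in each such product the empty set is coded, and the coded sets are closed under adding one element of the product;
\item for each $c$ there is a $c'$ with no coded surjection from $\Res(c)$ onto $\Res(c')$.
\end{itemize}
In an algebra satisfying (F), $\sigma$ holds if and only if all subsets of these products are coded and the numbers $|\Res(c)|$ are unbounded.

\begin{lemma}\label{lem:coding}
Let $X$ and $Y$ be Priestley topological algebras, and let $f$ depend on each of its first two variables in $X$. Then $(Y\times X^\omega)^*$ satisfies $\sigma$.
\end{lemma}

\begin{proof}
Let $c_1,c_2,c_3$ be given. Clopen sets depend on finitely many coordinates. So we may write $Y\times X^\omega=Z_0\times Z$, where $Z\cong X^\omega$ and each $c_j$ depends only on the factor $Z_0$. We identify a subset of a factor with its preimage in the product. By Lemma~\ref{lem:finite}, if a set depends on only one factor, then so do its residuals.

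The empty set is coded by taking $t=1$. Let $\{\bar a^1,\dots,\bar a^m\}\subseteq\prod_j\Res(c_j)$ with $m\geq1$. Apply Lemma~\ref{lem:grid} in $Z$, and choose a clopen down-set $d\subseteq Z$ containing $f(x_k,y_l,\bar z)$ exactly when $k=l$. The sections
\[
e_k=\{y\in Z\mid f(x_k,y,\bar z)\in d\}
\]
belong to $\Res(d)$, and $y_l\in e_k$ if and only if $l=k$. This construction of $d$ is available for every $m$, so the sizes of the sets $\Res(d)$ are unbounded. Put
\[
s=\bigvee_ke_k,\qquad t=\bigvee_{k\neq l}(e_k\wedge e_l),\qquad w_j=\bigvee_k(e_k\wedge a^k_j).
\]
Then $u=e_k$ witnesses $\theta(\bar a^k;\pi)$.

Conversely, let $u$ witness $\theta(\bar a;\pi)$ for some $\bar a\in\prod_j\Res(c_j)$. The sets $u,s,t$ depend only on $Z$, so we may pick $y\in Z$ in $u\setminus t$. This point lies in exactly one $e_k$. The sets $a_j$ and $a_j^k$ depend only on $Z_0$, so restricting the three equations to $Z_0\times\{y\}$ gives $a_j^k=a_j$ for each $j$.
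\end{proof}

Let $D$ be any residuation algebra satisfying (F) and $\sigma$. We let a tuple $(c,\pi)$ represent the size of the subset of $\Res(c)$ coded by $\pi$. Every natural number is represented. For coded sets $A,A',A''$ we have:
\begin{itemize}
\item $|A|=|A'|$ if and only if there is a coded bijection $A\to A'$;
\item $|A|+|A'|=|A''|$ if and only if there are coded injections of $A$ and $A'$ into $A''$ with complementary images;
\item $|A|\cdot|A'|=|A''|$ if and only if there is a coded bijection $A\times A'\to A''$.
\end{itemize}
These conditions are first-order. So $(\N,+,\cdot)$ is interpreted in $D$ without parameters, by formulas that do not depend on $D$. Let $\psi\mapsto\psi^\circ$ be the resulting computable translation of sentences. Then $\psi$ is true if and only if $D$ satisfies $\psi^\circ$.

\begin{theorem}\label{thm:arith}
Let $\K$ be a class of Priestley topological algebras of finite type that is closed under finite and countable products and is not essentially unary. Then $\Th(\N,+,\cdot)$ reduces to $\Th(\K^*)$. For the class of profinite groups satisfying $x^2=1$, the converse reduction holds as well.
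\end{theorem}

\begin{proof}
All members of $\K^*$ satisfy (F), and by Lemma~\ref{lem:coding}, with $Y$ trivial, one of them satisfies $\sigma$. So $\psi$ is true if and only if $\sigma\to\psi^\circ$ belongs to $\Th(\K^*)$.

For the second statement, recall that a \emph{residuation ideal} is a bounded sublattice containing all the sets $\Res_i(c)$ for each of its elements $c$. The residuation ideals of $X^*$ are the duals of the Priestley topological algebra quotients of $X$ \cite[Section~3.4]{Gehrke16}. Since each $\Res_i(c)$ is finite and definable from $c$,
\begin{equation}\label{eq:ideal}
\text{every elementary substructure of $X^*$ is a residuation ideal.}
\end{equation}
By the L\"owenheim--Skolem theorem, it therefore suffices to test a sentence on the duals of the metrizable groups in the class. By Pontryagin duality these are the groups $(\Z/2\Z)^\kappa$ with $\kappa\leq\omega$. Their duals form a uniformly computable family of structures. The truth of a given sentence in all of them is thus expressed by an arithmetical sentence that can be computed from it.
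\end{proof}

\subsection{The full theory}

Larger classes also encode arbitrary sets of natural numbers.

\begin{theorem}\label{thm:pi11}
Let $\tau$ be a finite type with a symbol of arity at least $2$. The first-order theory of each of the following classes is $\Pi^1_1$-complete:
\begin{enumerate}
\item the residuation algebras of type $\tau$ that preserve joins at primes;
\item the duals of the Priestley topological algebras of type $\tau$;
\item the duals of the Boolean-topological algebras of type $\tau$.
\end{enumerate}
For one binary operation, the same holds for the duals of the profinite monoids, of the profinite groups, and of the profinite abelian groups.
\end{theorem}

\begin{proof}
\emph{Upper bound.} By Lemma~\ref{lem:cover} and Theorem~\ref{thm:char}, the classes (1)--(3) are closed under elementary substructures, and membership of a structure on an initial segment of $\N$ is an arithmetical property of its diagram.

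For the profinite classes we use two facts from \cite[Section~4.1]{Gehrke16}. Boolean-topological quotients of profinite algebras are profinite, which with \eqref{eq:ideal} gives closure under elementary substructures. Also, a Boolean-topological algebra is profinite if and only if each finite subset of its dual lies in a finite Boolean residuation ideal. Requiring these ideals to be dual to finite monoids, groups, or abelian groups again gives an arithmetical property.

In each case a sentence belongs to the theory if and only if it holds in all countable members. This is a $\Pi^1_1$ condition.

\emph{Lower bound.} Let $f$ have arity at least $2$, and let $\ell_0,\ell_1,\dots$ be the odd primes in increasing order. Add a unary predicate $S$ to the language of arithmetic. Extend the translation $\psi\mapsto\psi^\circ$ by reading $k\in S$ as
\[
\exists c\ \bigl[c\neq0,\ (c,\dots,c)\lhd c,\text{ and }|\Res(c)|=\ell_k+2\bigr].
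\]
This is first-order, since $\Res(c)$ is itself a coded set and $k\mapsto\ell_k$ is arithmetically definable. In every algebra satisfying (F) and $\sigma$ it defines some subset of $\N$.

Given $S\subseteq\N$, consider the profinite abelian group
\[
G_S=\prod_{k\in S}\Z/\ell_k\Z\ \times\ (\Z/2\Z)^\omega,
\]
with $f(\bar x)=x_1+x_2$ and with all other symbols interpreted as projections. Its dual lies in the class under consideration and satisfies $\sigma$ by Lemma~\ref{lem:coding}.

The first two conditions on $c$ say that it is non-empty and closed under addition. Passing to a finite quotient, we see that this means that $c$ is an open subgroup. If its index is $q\geq2$, then $\Res(c)$ consists of $0$, $1$, and the $q$ cosets. If its index is $1$, then $\Res(c)=\{1\}$. Moreover, $G_S$ has an open subgroup of index $\ell_k$ if and only if $k\in S$, because multiplication by $\ell_k$ is surjective when $k\notin S$. So in $G_S^*$ the formula defines exactly $S$.

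Let $\beta$ state that the lattice is Boolean. By Corollary~\ref{cor:boolean}, every member of the class that satisfies $\beta$ also satisfies (F). Consequently $(\beta\wedge\sigma)\to\psi^\circ$ holds throughout the class if and only if $(\N,+,\cdot,S)$ satisfies $\psi$ for every $S\subseteq\N$. The set of these $\psi$ is $\Pi^1_1$-complete.
\end{proof}

\subsection{Universal and $\forall\exists$ consequences}

Finally we locate the quantifier prefix at which axiomatizability is lost, for the type with one binary operation. The positive half combines a filtration with a cyclic group construction. It is a counterpart for residuals of Jipsen's results on complex algebras of groupoids \cite{Jipsen04}.

For the negative half we use the following classical theorem \cite[Section~3.1]{BGG97}: it is undecidable whether a prenex sentence with prefix $\forall\exists\forall$, with only binary relation symbols and without equality, has a finite model. As the sentences with a finite model are recursively enumerable, those without one are not.

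\begin{theorem}\label{thm:prefix}
For binary residuation algebras the following hold.
\begin{enumerate}
\item A universal sentence holds in all algebras that preserve joins at primes if and only if it holds in all algebras without zero divisors.
\item A universal sentence holds in all partially functional algebras if and only if it holds in all residuation algebras.
\item The set of $\forall\exists$ sentences that hold in all algebras preserving joins at primes is not recursively enumerable.
\end{enumerate}
\end{theorem}

By (2), the partially functional algebras generate the variety of all residuation algebras. This answers the first of the three further questions in \cite[Section~4]{FP19}.

\begin{proof}
(1) and (2). Suppose that a universal sentence fails in $D$. Let $E\subseteq D$ be the finite set of values of its subterms under a falsifying assignment. Let $Y$ be the set of atoms of the Boolean algebra of subsets of $X$ generated by $E$, and let $G$ be a cyclic group of order $|Y|$. For $y,y'\in Y$, let $T(y,y')$ be the set of $y''\in Y$ such that $R$ meets $y\times y'\times y''$. Whenever this set is non-empty, choose a surjection $\varepsilon_{y,y'}:G\to T(y,y')$ and define
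\[
(y,k)\cdot(y',l)=(\varepsilon_{y,y'}(k+l),0).
\]
This is a partial operation on the finite set $A=Y\times G$. Make $\mathcal P(A)$ a residuation algebra by letting $(U,V)\lhd W$ mean that all defined products from $U\times V$ lie in $W$. This algebra is partially functional. If $D$ has no zero divisors, then the operation is total and $\mathcal P(A)=A^*$ preserves joins at primes.

For $a\in E$ put $\tilde a=\{(y,k)\mid y\subseteq a\}$. This map is injective and preserves the bounds and the lattice operations as far as their values lie in $E$. Let $a,c,a\bs c\in E$. For fixed $l$, the sum $k+l$ ranges over $G$ as $k$ does. Hence $(y',l)\in\tilde a\bs\tilde c$ if and only if, for every $y\subseteq a$, all members of $T(y,y')$ are contained in $c$. By \eqref{eq:recover} this means $y'\subseteq a\bs c$. So the map preserves $\bs$ within $E$, and likewise $/$. The sentence therefore fails in $\mathcal P(A)$. The converse implications are immediate.

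(3) Using a new binary symbol $P_0$ for the existential quantifier, we can rewrite a $\forall\exists\forall$ sentence, without affecting finite satisfiability, as
\[
\varphi=\forall x\exists y\,P_0(x,y)\ \wedge\ \forall x_1x_2x_3\,\neg(\gamma_1\vee\dots\vee\gamma_r),
\]
where each $\gamma_q$ is a conjunction of literals $L(x_i,x_j)$. Let $\varphi^\flat$ be the $\exists\forall$ sentence stating that there are complementary elements $c_P,c_{\neg P}$, for each relation symbol $P$ of $\varphi$, such that:
\begin{itemize}
\item[(a)] $c_{\neg P_0}/1=0$;
\item[(b)] for each $q$ and all $a_1,a_2,a_3$, if $(a_i,a_j)\lhd c_L$ for every literal $L(x_i,x_j)$ of $\gamma_q$, then one of $a_1,a_2,a_3$ is $0$.
\end{itemize}

Let $D$ preserve joins at primes, and choose such complementary pairs in $D$. The sets $\Delta(c_P)$ and $\Delta(c_{\neg P})$ are complementary and open, so both are finite unions of boxes. Interpret $P$ on $X$ as $\Delta(c_P)$. By Lemma~\ref{lem:finite}, (a) is equivalent to the first conjunct of $\varphi$. Condition (b) is equivalent to the second. Indeed, points chosen in non-zero $a_1,a_2,a_3$ violating (b) satisfy $\gamma_q$. Conversely, points satisfying $\gamma_q$ have neighbourhoods $a_1,a_2,a_3$ violating (b), obtained by intersecting the sides of finitely many boxes.

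So if $D$ satisfies $\varphi^\flat$, then $\varphi$ has a model on $X$ whose relations are finite unions of boxes. Identifying points that lie in the same sides of these boxes gives a finite model, as $\varphi$ does not mention equality.

Conversely, let $M$ be a finite model of $\varphi$. Equip $A=M\times M$ with the operation $(x,x')\cdot(y,y')=(x,y)$, and let $c_P=P^M\subseteq A$. Then $\Delta(c_P)$ is the pullback of $P^M$ along the first projection $A\to M$, so $A^*$ satisfies $\varphi^\flat$.

Thus $\varphi$ has no finite model if and only if the $\forall\exists$ sentence $\neg\varphi^\flat$ holds in all algebras preserving joins at primes.
\end{proof}

The table collects what we have shown about preserving joins at primes for one binary operation.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Kind of condition}&\textbf{Description}&\textbf{Result}\\
\hline
equivalent, Boolean case&(J) and (F)&Corollary~\ref{cor:boolean}\\
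equivalent, first-order&none&Corollary~\ref{cor:answer}\\
sufficient, first-order, Boolean case&piecewise unary only&Theorem~\ref{thm:piecewise}\\
necessary, universal&no zero divisors&Theorem~\ref{thm:prefix}\\
necessary, $\forall\exists$&not enumerable&Theorem~\ref{thm:prefix}\\
necessary, first-order&$\Pi^1_1$-complete&Theorem~\ref{thm:pi11}\\
\hline
\end{tabular}
\end{center}
\medskip

Theorems~\ref{thm:arith} and~\ref{thm:pi11} show that both true arithmetic and $\Pi^1_1$-completeness occur as the complexity attached to a variety. We have not determined the exact complexity for every variety.

\end{document}
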